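\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{stA}{Statement A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emf}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[A short construction of classifying spaces]{A short construction of classifying spaces for automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bridson and Reeves that finite skeleta of a $K(\Gamma,1)$ can be computed from any finite presentation of an automatic group $\Gamma$. Like theirs, it applies to all groups with Lipschitz contractions. We recover their results on biautomatic groups with finite centre and on central extensions of hyperbolic groups. We also show that their general reduction of the isomorphism problem to central quotients, whose proof has a gap, is equivalent to the solvability of that problem for all biautomatic groups.
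\end{abstract}
\maketitle

A group that can be combed has a classifying space with finitely many cells in each dimension; see \cite{Al} and \cite[Section 10.2]{E+}. It is a further matter to find such a space: one can always attach more cells, and the difficulty lies in knowing when to stop. Martin Bridson and Lawrence Reeves \cite{BR} overcame this difficulty for automatic groups. Our main purpose is to give a simpler proof of their theorem. We retain their lettering.

\begin{thmB}
There is an algorithm whose input is a finite presentation of an automatic group $\Gamma$ and an integer $d\ge1$, and whose output is a finite connected cell complex $K$, of dimension at most $d+1$, such that $\pi_1K\cong\Gamma$ and $\pi_2K=\dots=\pi_dK=0$.
\end{thmB}

\begin{thmC}
The groups $H_i(\Gamma,A)$ and $H^i(\Gamma,A)$ can be computed from $i$, a finite presentation of the automatic group $\Gamma$, and the finitely generated trivial $\Gamma$-module $A$.
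\end{thmC}

The proof in \cite{BR} assembles $K$ from labelled cubes. It uses three families of cells (vital, inflated and translation cells), and the last of these is defined by an induction in which contractions must be computed. We repeat a single operation on a simplicial $\Gamma$-complex $X$: enlarge $X$ to a Rips complex $Y$ in which its spheres die, search for a retraction of a skeleton of $Y$ onto $X$, and attach the mapping cylinder to $Y$. Each repetition raises the connectivity by one, and no contraction is ever computed. The whole proof is in Sections \ref{s:col} and \ref{s:build}. It yields the more general \cite[Theorem 3.3]{BR} as well, and it does not assume that finite skeleta exist.

The ingredients are classical. Rips complexes were applied to combable groups by Juan Alonso \cite{Al}. Attaching cells along a retraction is a familiar way to prove finiteness criteria of the kind due to Kenneth Brown \cite{Br}; cf.\ \cite[Chapter 9]{DK}. Colouring vertices to make an action free is also a known device; see, for example, \cite{FO}. Our point is that these ingredients combine into an algorithm with almost no extra work.

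The remaining sections concern the isomorphism problem and are not needed for Theorems B and C. The following is stated as Theorem A in \cite{BR}.

\begin{stA}
A class $\G$ of biautomatic groups has solvable isomorphism problem whenever the class of central quotients $\{G/Z(G)\mid G\in\G\}$ does.
\end{stA}

We do not prove this statement, and the argument given for it in \cite{BR} has a gap. Proposition 4.1 there lists central extensions without repetition up to \emph{equivalence}, whereas Lemma 2.1 needs a list without repetition up to \emph{isomorphism of groups}. These differ: the two generators of $H^2(\Z^2,\Z)$ both give the Heisenberg group. To close the gap one would have to solve the isomorphism problem for all biautomatic groups, which to our knowledge is still open.

\begin{thmD}
The following are equivalent:
\begin{enumerate}
\item the isomorphism problem for biautomatic groups is solvable;
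\item it is solvable for biautomatic groups with finite centre;
\item it is solvable for biautomatic groups with trivial centre;
\item Statement A holds.
\end{enumerate}
\end{thmD}

The equivalence of (1) and (2) is Theorem D of \cite{BR}, where it is deduced from Statement A. The other main consequence drawn there also survives. We prove it using work of Fran\c{c}ois Dahmani and Vincent Guirardel \cite{DG} and of Walter Neumann and Reeves \cite{NR}.

\begin{thmE}
Finitely generated central extensions of hyperbolic groups have solvable isomorphism problem.
\end{thmE}

\section{Thickening and retracting coloured complexes}\label{s:col}

Let $G$ be a group with finite generating set $\A=\A^{-1}$ and left-invariant word metric $\rho$, and let $k\ge1$. Following \cite{BR}, but with time reversed, we say that $G$ \emf{admits $k$-Lipschitz contractions} if for every finite $S\subset G$ there are $k$-Lipschitz maps $H_0,\dots,H_N:S\to G$ such that $H_0$ is the inclusion, $H_N$ is constant, and $\rho(H_t(s),H_{t+1}(s))\le1$ for all $s\in S$ and $t<N$.

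In this section we assume that $G$ has this property, and that we are given $k$ and a solution to the word problem in $G$.

A \emf{coloured complex} is a simplicial complex $X$ with vertex set $G\times V$, where $V$ is a finite set of \emf{colours}, such that
\begin{itemize}
\item left multiplication by $G$ permutes the simplices, with finitely many orbits;
\item the vertices of each simplex have distinct colours.
\end{itemize}
Such a complex is locally finite, and $G$ permutes its simplices freely. Thus $X\to X/G$ is a covering map, and an ordering of $V$ makes $X/G$ a finite $\Delta$-complex.

We record $X$ by listing one simplex from each orbit. Using the solution to the word problem, one can then decide which sets of vertices span simplices, and can write down $X/G$, the skeleta $X^{(n)}$ and the barycentric subdivision $\sd X$. The last of these is again a coloured complex, its colours being the orbits of simplices of $X$.

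\begin{lem}\label{l:thick}
Given a coloured complex $X$, one can construct a coloured complex $Y\supset X$ in which every finite subcomplex of $X$ is null-homotopic.
\end{lem}

\begin{proof}
Let $r$ be the largest value of $\rho(g,g')$ for vertices $(g,v),(g',v')$ of a common simplex of $X$. The vertex set of $Y$ is $G\times V\times\Z/2$. A set of vertices spans a simplex if their colours in $V\times\Z/2$ are distinct and their $G$-coordinates are pairwise at most $kr+1$ apart. We embed $X$ by $(g,v)\mapsto(g,v,0)$.

Given a finite subcomplex $F\subset X$, choose $H_0,\dots,H_N$ for the set of $G$-coordinates of its vertices, and put
$$h_t(g,v)=(H_t(g),\,v,\,t\bmod 2).$$
If $\sigma$ is a simplex of $F$, then $h_t(\sigma)\cup h_{t+1}(\sigma)$ is a simplex of $Y$. So the maps $h_t:F\to Y$ are simplicial, and each is linearly homotopic to the next. The first is the inclusion, and the image of the last lies in a single simplex.
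\end{proof}

As usual, $(-1)$-connected means non-empty.

\begin{lem}\label{l:retract}
Let $X\subset Y$ be coloured complexes, where $X$ is $(n-1)$-connected and $\dim X\le n$. One can find an integer $m$ and an equivariant simplicial map $f:\sd^mY^{(n)}\to X$ that carries each closed simplex of $X$ into itself.
\end{lem}

\begin{proof}
A candidate for $f$ is specified by $m$ and the image of one vertex of each colour, and it can be tested on finitely many simplices. We try all candidates in turn. It remains to see that one of them succeeds.

Since $X$ is $(n-1)$-connected and the action is free, the identity of $X$ extends, one orbit of simplices at a time, to an equivariant retraction $p:Y^{(n)}\to X$. We take a simplicial approximation to $p$ in the usual way. By cocompactness, for large $m$ the open star of each vertex $u$ of $\sd^mY^{(n)}$ is mapped by $p$ into the open star of some vertex $f(u)$ of $X$. Choosing $f(u)$ for one $u$ in each orbit, we obtain an equivariant simplicial map. If $u$ lies in a closed simplex $\sigma$ of $X$, then the open star of $f(u)$ contains $p(u)=u$, so $f(u)$ is a vertex of $\sigma$.
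\end{proof}

\section{Constructing classifying spaces}\label{s:build}

\subsection{Raising connectivity}

We keep the assumptions of Section \ref{s:col}.

\begin{prop}\label{p:step}
Given an $(n-1)$-connected coloured complex $X$ of dimension at most $n$, where $n\ge0$, one can construct an $n$-connected coloured complex $X'\supset X$ of dimension at most $n+1$.
\end{prop}

\begin{proof}
Construct $Y$, $m$ and $f$ as in Lemmas \ref{l:thick} and \ref{l:retract}. Let $W$ be obtained from the \emph{disjoint} union of $X$ and $\sd^mY^{(n+1)}$ by adding the simplex $\tau\cup f(\tau)$, with its faces, for each simplex $\tau$ of $\sd^mY^{(n)}$. This is an explicit coloured complex. We shall show that it is $n$-connected, so that we may take $X'=W^{(n+1)}$.

Let $M\subset W$ be the union of $X$ and the added simplices; it plays the role of the mapping cylinder of $f$. The simplicial map $M\to X$ given by $f$ and ${\rm id}_X$ sends each simplex $\tau\cup f(\tau)$ into itself, so it is linearly homotopic to ${\rm id}_M$. Thus $M$ deformation retracts to $X$, and $f$ is homotopic in $M$ to the inclusion of $Y^{(n)}$.

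Consider a map $S^i\to W$ with $0\le i\le n$. As a space, $W$ is obtained from $M$ by attaching the $(n+1)$-simplices of $Y$. So our map can be homotoped into $M$, and thence to a map $\phi:S^i\to X$. Writing $j:X\to Y^{(n)}$ for the embedding of Lemma \ref{l:thick}, we have homotopies in $W$
$$\phi\ \simeq\ f\circ j\circ\phi\ \simeq\ j\circ\phi\ \simeq\ \text{constant}.$$
The first is linear, as $f\circ j$ carries each simplex of $X$ into itself. The second takes place in $M$. For the third, $\phi$ has image in a finite subcomplex, so $j\circ\phi$ is null-homotopic in $Y$, and hence in $Y^{(n+1)}$ by cellular approximation.
\end{proof}

\subsection{Proof of Theorems B and C}\label{ss:B}

Let $X_0=G$, with one colour and no edges. Applying Proposition \ref{p:step} repeatedly, we construct $X_0\subset X_1\subset\dots\subset X_{d+1}$, where $X_{d+1}$ is $d$-connected and has dimension at most $d+1$. It is therefore the universal cover of the finite complex $K=X_{d+1}/G$, which has $\pi_1K\cong G$ and $\pi_iK=0$ for $2\le i\le d$.

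For Theorem B we need only check that $G=\Gamma$ meets the assumptions of Section \ref{s:col}. From a finite presentation of $\Gamma$ one can compute an automatic structure \cite[Chapter 5]{E+}, and from this a solution to the word problem and a fellow-traveller constant $k\ge1$ \cite[Section 2.3]{E+}. Choose an accepted word $\sigma_g$ for each $g\in\Gamma$, and view it as an eventually constant path from $1$ to $g$. The fellow-traveller property says that each map $g\mapsto\sigma_g(t)$ is $k$-Lipschitz. So for a finite set $S$ we may take $H_t(g)=\sigma_g(N-t)$ with $N$ large.

One obtains a $K(\Gamma,1)$ from $K$ by attaching cells of dimension at least $d+2$. Hence the homology and cohomology of $\Gamma$ in degrees up to $d$ can be read off from the finite chain complex of $K$. This proves Theorem C. \qed

\begin{remark}
The integer $d$ serves only to tell the algorithm when to stop. The complexes $X_n/G$ form a single increasing sequence whose union is a $K(G,1)$; cf.\ \cite[Remark 3.6]{BR}.
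\end{remark}

\subsection{The general case}

In \cite[Theorem 3.3]{BR} one is given only the short relations of $G$, rather than a solution to the word problem.

\begin{thm}\label{t:general}
A complex $K$ for $G$ as in Theorem B can be computed from $d$, the generating set $\A$, a constant $k$ for which $G$ admits $k$-Lipschitz contractions, and the list $R$ of words of length at most $2k+2$ that are trivial in $G$.
\end{thm}

This follows from the first paragraph of Section \ref{ss:B} and the next lemma, a version of a standard argument from \cite{E+} that is also used in \cite{BR}.

\begin{lem}\label{l:wp}
With these data, $G=\langle\A\mid R\rangle$ and one can solve the word problem in $G$.
\end{lem}

\begin{proof}
Given $w=a_1\cdots a_l$, form the finite graph whose vertices are the $l$-tuples of words of length at most $k$. Join $(u_i)$ to $(u_i')$ if there are words $c_0,\dots,c_l=c_0$ of length at most $1$ with $u_ic_i(u_i')^{-1}c_{i-1}^{-1}\in R$ for all $i$. Adjacent tuples have conjugate products in $\langle\A\mid R\rangle$. So $w$ is trivial in that group, and hence in $G$, if a path joins $(a_1,\dots,a_l)$ to the tuple of empty words. Conversely, if $w=1$ in $G$, contract the set of elements $g_i=a_1\cdots a_i$. Words of length at most $k$ for the elements $H_t(g_{i-1})^{-1}H_t(g_i)$, with $t=0,\dots,N$, provide such a path.
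\end{proof}

\section{Proof of Theorem D}

We use the standard facts that biautomaticity passes to direct products, free products and subgroups of finite index (cf.\ \cite[Sections 4.1 and 12.1]{E+}). We also use the uniqueness of the Grushko decomposition. A finitely generated group is a free product of a free group and finitely many non-trivial, freely indecomposable groups other than $\Z$, and it determines the rank of the former and the conjugacy classes of the latter.

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(1)\Rightarrow(4)$ are obvious. If $G$ is biautomatic, then $G*F_2$ is biautomatic with trivial centre, and $G*F_2\cong G'*F_2$ if and only if $G\cong G'$. Thus $(3)\Rightarrow(1)$.

To prove $(4)\Rightarrow(3)$, enumerate all pairs of finite presentations, let $(A_n,B_n)$ be the groups defined by the $n$-th pair, and put
$$U_n=A_n\times\Z/2,\qquad U_n'=B_n\times\Z/2,\qquad Q_n=U_n*U_n'*F_{t_n}.$$
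The ranks $t_n$ are chosen recursively so that the first Betti numbers $b_1(Q_n)$ are strictly increasing. Let $\chi:Q_n\to\Z/2$ be the map that projects $U_n$ to its second factor and kills $U_n'$ and $F_{t_n}$. Define
$$E_n=\{(q,z)\in Q_n\times\Z/4\mid \chi(q)=z\bmod2\},$$
and define $E_n'$ in the same way with $U_n$ and $U_n'$ exchanged. These groups have index two in $Q_n\times\Z/4$, so presentations for them can be computed from $n$. As $Q_n$ has trivial centre, $E_n/Z(E_n)=E_n'/Z(E_n')=Q_n$.

Let $I$ be the set of $n$ for which $A_n$ and $B_n$ are biautomatic with trivial centre. Then $\G=\{E_n,E_n'\mid n\in I\}$ is a class of biautomatic groups. Isomorphism among its central quotients is decided by comparing first Betti numbers, so Statement A solves the isomorphism problem in $\G$. It now suffices to show that for $n\in I$ we have $E_n\cong E_n'$ if and only if $A_n\cong B_n$.

If $A_n\cong B_n$, then exchanging $U_n$ and $U_n'$ gives $E_n\cong E_n'$. Conversely, an isomorphism $E_n\to E_n'$ induces an automorphism $\alpha$ of $Q_n$, and $\alpha(U_n)$ is conjugate to $U_n$ or $U_n'$. The extension $E_n$ does not split over $U_n$, because both lifts of the central involution have order $4$. So $E_n'$ does not split over $\alpha(U_n)$. But it does split over every conjugate of $U_n$. Hence $U_n\cong U_n'$, and on dividing by the centres we get $A_n\cong B_n$. \qed

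\section{Proof of Theorem E}

We follow the plan of \cite[Section 2]{BR}, adding the missing step, which is to account for automorphisms of the kernel and of the quotient. For finite kernels, compare \cite[Section 2.2]{DG}. The first lemma is an effective form of an argument of Gersten and Short \cite{GS}; it is also in \cite[Section 1]{BR}.

\begin{lem}\label{l:centre}
From a finite presentation of a biautomatic group $G$ one can compute generators for $Z(G)$ and a presentation on those generators.
\end{lem}

\begin{proof}
The procedure of \cite[Chapter 5]{E+} enumerates the automatic structures $\L$ for $G$ that have unique representatives. Given $\L$, a fellow-traveller constant $k$ and a generator $a$, one can build the word-difference automaton accepting the pairs $(w,w')\in\L^2$ for which $aw=w'$ in $G$ and the paths $a\cdot w$ and $w'$ stay within distance $k$. We search for $\L$ and $k$ such that each of these languages projects onto $\L$ in the first coordinate. The search ends because $G$ is biautomatic. Comparing these automata with the right multipliers, we get an automaton, with $s$ states say, that accepts the words of $\L$ representing central elements.

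Every prefix of such a word is within distance $s$ of $Z(G)$. Moving prefixes to nearest points of $Z(G)$, we see that $Z(G)$ is generated by the set $C$ of its elements of length at most $2s+1$, and we get a path from $1$ to each vertex of the Cayley graph of $(Z(G),C)$. Paths to adjacent vertices stay within distance $k(2s+1)+2s$ in $G$. By writing the central elements of at most this length as words in $C$, we compute a fellow-traveller constant for these paths. Lemma \ref{l:wp} now gives a presentation.
\end{proof}

\begin{lem}\label{l:abelian}
Given a finitely generated abelian group $Z$, and finitely many $x_j,y_j\in Z$ and integers $m_j\ge0$, one can decide whether some $\beta\in\Aut(Z)$ satisfies $\beta(x_j)-y_j\in m_jZ$ for all $j$.
\end{lem}

\begin{proof}
Write $Z=\Z^b\oplus T$ with $T$ finite. Then $\beta(x,t)=(Px,\lambda x+\mu t)$, where $P\in{\rm GL}_b(\Z)$, $\lambda:\Z^b\to T$ and $\mu\in\Aut(T)$ are arbitrary. The conditions in $T$ involve only the finitely many pairs $(\lambda,\mu)$, and those in $\Z^b$ involve only $P$.

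Hermite normal form decides whether the conditions on $P$ with $m_j=0$ have a solution, and finds one if so. The solutions then form a coset of the pointwise stabiliser of a direct summand of $\Z^b$. In a basis adapted to the summand, this stabiliser is generated by an explicit finite set of elementary and diagonal matrices. So we can list the image of the coset modulo the product of the non-zero $m_j$, and test the remaining conditions.
\end{proof}

We need the following results. Isomorphism of hyperbolic groups is decidable, and a finite generating set for the automorphism group of a hyperbolic group is computable \cite{DG}. If $Q$ is hyperbolic, then its central extensions by finitely generated abelian groups are biautomatic, and every class in $H^2(Q,\Z)$ contains a bounded cocycle \cite[Theorems 1.3 and 3.1]{NR}.

Let $G_1$ and $G_2$ be as in Theorem E. They are biautomatic, so we can compute their centres and central quotients. These quotients are hyperbolic, since a hyperbolic group has finite centre unless it is virtually cyclic. We test whether the centres are isomorphic and whether the quotients are. If either test fails, then $G_1\not\cong G_2$. Otherwise we find isomorphisms by exhaustive search, and regard $G_1$ and $G_2$ as extensions of one group $Q$ by one group $Z$, with classes $e_1,e_2\in H^2(Q,Z)$. As isomorphisms preserve centres, $G_1\cong G_2$ if and only if
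$$\alpha^*e_1=\beta_*e_2\quad\text{for some }\alpha\in\Aut(Q),\ \beta\in\Aut(Z).$$

Construct a $2$-connected coloured complex $X$ for $Q$. Forgetting colours defines a chain map from $C_*(X)$ to the homogeneous bar resolution, which induces an isomorphism $H^2(Q,Z)\to H^2(X/Q,Z)$. Using the word problem in $G_i$ we can evaluate a section $Q\to G_i$ and its bar cocycle. We can therefore compute cellular cocycles representing $e_2$ and any given $\alpha^*e_1$, and decide equality of such classes.

The orbit of $e_1$ under $\Aut(Q)$ is finite. To see this, assign to each class in $H^2(Q,\R)$ the infimum of the sup norms of its cocycles. This is finite by \cite{NR}. It is a norm, because a non-zero class pairs non-trivially with some cycle. Since $\Aut(Q)$ preserves both this norm and the lattice of integral classes, it acts on $H^2(Q,\R)$ through a finite group. The equivariant map $H^2(Q,Z)\to H^2(Q,Z\otimes\R)$ has finite kernel, so the orbit is finite.

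We list this orbit by applying generators of $\Aut(Q)$ until no new class appears. For each class $e$ on the list, it remains to decide whether $e=\beta_*e_2$ for some $\beta$. Put the boundary map $C_2(X/Q)\to C_1(X/Q)$ in Smith normal form. Then $2$-cochains become tuples of elements of $Z$, and the coboundaries form a subgroup $\bigoplus_jm_jZ$. Lemma \ref{l:abelian} completes the proof. \qed

\end{document}
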